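\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Trees and maximal flowers in graph-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flowers display crossing separations, which a tree decomposition cannot do.
Working towards an infinite version of a theorem of Clark and Whittle, Elm and Heine showed that a pseudoflower of a graph-like space has a maximal extension if it distinguishes three tangles.
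We show that every pseudoflower of a graph-like space has a maximal extension.
We then prove the version of the Clark--Whittle theorem that they were aiming for.
Given any set of tangles of order $k+1$ that agree on the separations of order less than $k$, there is a nested set of separations, with pseudoflowers at some of its nodes, that represents up to equivalence every separation distinguishing two of the tangles.
The tangles need not be closed under limits.
\end{abstract}
\maketitle

\section{Introduction}

A tangle of order $k+1$ singles out a highly connected region of a graph by choosing, for each separation of order at most $k$, the side on which this region lies.
Fix a set $\cP$ of such tangles that agree on all separations of order less than $k$.
Every separation of order $k$ divides $\cP$ into two parts.
The separation is \emph{relevant} if neither part is empty, and two separations are \emph{equivalent} if they divide $\cP$ in the same way.
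One would like to have a single structure that exhibits a member of every equivalence class of relevant separations.

A tree decomposition is not enough, because two separations whose bipartitions of $\cP$ cross have no nested equivalents.
Such separations are organised by flowers, which go back to Oxley, Semple and Whittle \cite{OSW} and were developed further by Aikin and Oxley \cite{AO}.
A flower consists of cyclically arranged petals.
A daisy displays the unions of consecutive petals, while in an anemone all unions of petals give separations of order $k$.
For finite connectivity systems, a theorem of Clark and Whittle \cite[Theorem 7.1]{CW} implies that all equivalence classes can be displayed by one tree with flowers at some of its nodes.

Elm and Heine \cite{EH} began to carry this theory over to graph-like spaces \cite{BCC}, which include all infinite graphs.
They defined pseudoflowers and compared them in two ways.
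Roughly, $\Phi\le\Psi$ means that $\Psi$ arises from $\Phi$ by subdividing petals, and $\Phi\preccurlyeq\Psi$ means that $\Psi$ displays every equivalence class that $\Phi$ displays.
Their main theorem gives a $\le$-maximal extension of every pseudoflower that distinguishes three tangles \cite[Theorems 5.27--5.29]{EH}.
They also showed that such an extension is $\preccurlyeq$-maximal if all elements of $\cP$ are closed under suprema of chains \cite[Theorem 5.30]{EH}.
They did not construct the tree.

In this paper we strengthen both results and construct the tree.
We show that every pseudoflower of a graph-like space has a $\le$-maximal extension (Theorem~\ref{thm:max}).
The proof in \cite{EH} finds upper bounds for chains of pseudoflowers, and in this generality these need not exist (Example~\ref{ex:ray}).
Next we remove the closedness assumption from the second result for pseudodaisies (Theorem~\ref{thm:prec}); for pseudoanemones it cannot be removed (Example~\ref{ex:star}).
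Finally we show that for arbitrary $\cP$ there are a nested set of separations and a family of pseudoflowers, compatible with it and with each other, which together represent every relevant separation up to equivalence (Theorem~\ref{thm:tree}).
As is usual for infinite separation systems, the nested set takes the place of the decomposition tree.
Our equivalence relation is that of \cite{EH}, not the finer one of \cite{CW}.

Several earlier results are related to the last theorem.
Elm \cite{Elm} found maximal pseudoflowers in infinite connectivity systems and, extending work of Cunningham and Edmonds \cite{CE}, described the tree-like structure of the equivalence classes themselves.
What we need in addition are actual separations that represent all these classes compatibly.
For closed profiles, Elm and Heine \cite{EH2} found nested representatives of the uncrossed classes by taking greatest elements of classes, but without closedness there may be no greatest elements.
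Cactus-like encodings are known for the minimum edge cuts \cite{EP} and vertex cuts \cite{Wilkes} between the ends of a graph, and for the minimum cuts of a continuum \cite{PS}.
Bourneuf, Carmesin, Kurkofka and Planken \cite{BCKP} recently displayed all $k$-separations of a finite $k$-connected graph up to bounded edit distance.

We follow \cite{Elm,EH2} in treating classes as subsets of $\cP$, and we follow \cite{CW} in showing that all separations conform with a maximal flower.
Representatives are selected with a well-ordering of the vertices.
This is a transfinite form of the tie-breaking of Robertson and Seymour \cite{RS}, and it was suggested by Kukushkin's theorem on monotone selections in products of finitely many chains \cite{Kuk}.

\section{Tools and terminology}

\subsection{Separations, universes and profiles}

A \emph{universe of vertex separations} on a set $V$ is a set $U$ of pairs $(A,B)$ with $A\cup B=V$, called \emph{separations}, that is closed under the operations $(A,B)^*=(B,A)$,
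\[
(A,B)\wedge(C,D)=(A\cap C,B\cup D),\qquad (A,B)\vee(C,D)=(A\cup C,B\cap D).
\]
We identify $s=(A,B)$ with the function that is $1$ on $s^+=A\sm B$, is $0$ on the \emph{separator} $\partial s=A\cap B$, and is $-1$ on $s^-=B\sm A$.
The three operations become negation, minimum and maximum, and $\le$ denotes the pointwise order.
Hence the \emph{order} $|s|=|\partial s|$ satisfies $|r\wedge s|+|r\vee s|=|r|+|s|$.
Note that $(\partial s,V)=s\wedge s^*\in U$.
The \emph{orientations} of $s$ are $s$ and $s^*$, and two separations are \emph{nested} if they have comparable orientations.

The universe is \emph{limit-closed} if, for every $n\in\mathbb N$, every non-empty chain of separations $(A_\alpha,B_\alpha)$ of order at most $n$ has a supremum in $U$ that has order at most $n$ and second side $\bigcap_\alpha B_\alpha$.
From now on $U$ is a limit-closed universe.

A separation of a graph-like space with vertex set $V$ is a pair $(A,B)$ with $A\cup B=V$ such that every arc meeting $A$ and $B$ meets $A\cap B$.
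Outside the examples we use only two facts about these.
The separations of finite order form a limit-closed universe \cite[Lemma 2.1 and the paragraph after it]{EH}, and this universe clearly contains $(Z,V)$ for every finite $Z\subseteq V$.

A \emph{regular $(k+1)$-profile} is a set $Q$ consisting of exactly one orientation of each separation of order at most $k$, with the following properties.
It has no element of the form $(V,Z)$, and if $r,s\in Q$ and $|t|\le k$, then $t\in Q$ whenever $t\le s$ or $t=r\vee s$.
Every tangle of order $k+1$ is such a profile.
A profile is \emph{closed} if it contains the supremum of each of its non-empty chains.

Throughout, $\cP$ is a set of regular $(k+1)$-profiles that agree on the separations of order less than $k$.
It plays no part in Theorem~\ref{thm:max}.
For $E\subseteq\cP$ write $\ol E=\cP\sm E$.
The \emph{class} of a separation $s$ of order at most $k$ is
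\[
\varphi(s)=\{Q\in\cP: s^*\in Q\}.
\]
The map $\varphi$ is monotone and turns inverses into complements.
It turns joins and meets of order at most $k$ into unions and intersections.
Separations are \emph{equivalent} if they have the same class.
For example, if $r\le s$ both have order at most $k$ and $r^+=s^+$, then they are equivalent, since $s=r\vee(\partial s,V)$.

A separation $s$ of order at most $k$ \emph{distinguishes} the elements of $\varphi(s)$ from those of $\varphi(s^*)$.
It is \emph{relevant} if both sets are non-empty, and then $|s|=k$.
Let $\cB$ be the set of classes of relevant separations.
Two classes $E$ and $F$ \emph{cross} if each of $E$ and $\ol E$ meets each of $F$ and $\ol F$.
The next lemma is standard; see for example \cite{EH2}.

\begin{lem}\label{lem:corner}
Let $r$ and $s$ have order at most $k$, with $\varphi(r)\cap\varphi(s)\ne\emptyset$ and $\varphi(r)\cup\varphi(s)\ne\cP$.
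Then $r\wedge s$ and $r\vee s$ are relevant, with classes $\varphi(r)\cap\varphi(s)$ and $\varphi(r)\cup\varphi(s)$.
\end{lem}
\begin{proof}
Their orders add up to $2k$, so one of them has order at most $k$.
That one is relevant, so it has order exactly $k$, and hence so does the other.
\end{proof}

In particular, if $r\le t$ are relevant and $\varphi(r)\subseteq\varphi(s)\subseteq\varphi(t)$, then $(s\vee r)\wedge t$ is equivalent to $s$ and lies between $r$ and $t$.

\subsection{Cyclic orders and pseudoflowers}

We recall the definitions from \cite[Sections 2.2 and 3]{EH}.
Let $I$ be a cyclically ordered set with at least two elements, called \emph{indices}.
Its \emph{cycle completion} $C(I)$ is the cyclically ordered set obtained by inserting one \emph{cutpoint} for each way of cutting $I$ open to a linear order.
Every interval of $I$ other than $\emptyset$ and $I$ equals $[v,w]\cap I$ for a unique pair of cutpoints.
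Between any two cutpoints there is an index, and the intervals $[v,w]$ are complete linear orders.
Each index $i$ has two \emph{neighbours}, its predecessor $p_i$ and its successor $q_i$, and these are cutpoints.

Given a family $(P_z)_{z\in C(I)}$ of subsets of $V$, put $X=V\sm\bigcup_zP_z$.
For distinct cutpoints $v$ and $w$ put
\[
V(v,w)=X\cup\bigcup_{z\in[v,w]}P_z,\qquad S(v,w)=(V(v,w),V(w,v)).
\]
We also set $V(v,v)=X\cup P_v$.

\begin{defn}
The family is a \emph{$k$-pseudoflower} if the following hold, where $d=(k-|X|)/2$.
\begin{itemize}
\item[(F1)] $|P_v|=d$ for every cutpoint $v$.
\item[(F2)] $S(v,w)\in U$ and $\partial S(v,w)=P_v\cup P_w\cup X$ for all distinct cutpoints $v,w$.
\item[(F3)] $P_{p_i}\cup P_{q_i}\subseteq P_i$ for every index $i$.
\item[(F4)] No set of size $d$ equals $P_i$ for two different indices $i$.
\end{itemize}
It is a \emph{pseudoanemone} if $d=0$ and a \emph{pseudodaisy} otherwise.
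It \emph{displays} the separations $S(v,w)$.
\end{defn}

The \emph{petal} of $i$ is $P_i\cup X$.
We orient its \emph{petal separation} as $b_i=S(p_i,q_i)$, so that $b_i\le b_j^*$ for $i\ne j$.
A separation $t$ \emph{lies in} this petal if $t\le b_i$, and a profile \emph{lives in} it if it belongs to $\varphi(b_i)$.

A $k$-pseudoflower $\Psi$ on $I'$ \emph{extends} a $k$-pseudoflower $\Phi$ on $I$, written $\Phi\le\Psi$, if they have the same set $X$ and there is a monotone surjection $f\colon C(I')\to C(I)$ with $f(I')=I$ that preserves the sets $P_v$ and $V(v,w)$ for all cutpoints $v,w$ of $\Phi$.
Here, as in \cite{EH}, each cutpoint of $\Phi$ is identified with its unique preimage, which is a cutpoint of $\Psi$.
We write $\Phi\preccurlyeq\Psi$ if every relevant separation displayed by $\Phi$ is equivalent to one displayed by $\Psi$.
Both relations are pre-orders, and an element is \emph{maximal} if everything above it is also below it.

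The \emph{trace} of a vertex $x\notin X$ is the set $\{z\in C(I):x\in P_z\}$.
The following is a variant of \cite[Lemmas 3.3 and 3.6]{EH}.

\begin{lem}\label{lem:trace}
Let $(P_z)$ satisfy \textup{(F3)}.
Then the separators are as in \textup{(F2)} if and only if all traces are intervals.
In that case, let $v\ne w$ be cutpoints, and let $u'\ne v$ and $u\ne w$ be cutpoints in $[w,v]$ with $u'$ not later than $u$.
Then
\begin{equation}\label{eq:meet}
S(u,w)\wedge S(v,u')=\bigl(V(v,w)\cup(P_u\cap P_{u'}),\,V(w,v)\bigr).
\end{equation}
\end{lem}
\begin{proof}
The condition on separators says that a trace meeting both $[v,w]$ and $[w,v]$ contains $v$ or $w$.
This is true of intervals.
A trace that is not an interval omits two points that separate two of its own points.
By (F3) the omitted points can be taken to be cutpoints, and the condition fails.

In \eqref{eq:meet} the second sides clearly agree.
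A vertex outside $V(v,w)$ lies in $V(u,w)\cap V(v,u')$ if and only if its trace meets both $[w,u']$ and $[u,v]$, that is, contains $u'$ and $u$.
\end{proof}

\section{Subdividing petals}

In \cite[Section 4]{EH} one petal is divided into two.
Here we subdivide all petals at once, each into possibly infinitely many.
In this section $\Phi$ is a $k$-pseudoflower such that
\begin{equation}\tag{S}\label{eq:S}
(P_v\cup X,V)\in U\quad\text{for every cutpoint }v.
\end{equation}
A \emph{cover} of a pseudoflower is a set of at most two vertices outside $X$ that meets $P_v$ for every cutpoint $v$.
If three cutpoints have pairwise disjoint sets, then there is no cover.
In that case \eqref{eq:S} is automatic, since $P_v\cup X=\partial S(v,w)\cap\partial S(v,w')$ for two of these three cutpoints $w,w'$.

Let $i$ be an index with predecessor $p$ and successor $q$.

\begin{defn}
A \emph{slice} of $i$ is a pair $c=(L,R)$ with $L\cup R=P_i$, $P_p\subseteq L$ and $P_q\subseteq R$ such that
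\[
S(u,c):=(V(u,p)\cup L,\ R\cup V(q,u))
\]
lies in $U$ for every cutpoint $u$.
Its \emph{width} is the size of $\partial c=L\cap R$.
\end{defn}

We regard slices as functions on $P_i$ and order them like separations.
By \eqref{eq:S} there are a least slice $(P_p,P_i)$ and a greatest slice $(P_i,P_q)$, both of width $d$.
If $\Psi$ extends $\Phi$, then every cutpoint $m\in[p,q]$ of $\Psi$ \emph{induces} the slice
\[
c_m=(V(p,m)\sm X,\ V(m,q)\sm X),
\]
and $S(u,c_m)=S(u,m)$ for all cutpoints $u\ne m$ of $\Phi$.

\begin{lem}\label{lem:limit}
Every non-empty chain of slices $c_\alpha=(L_\alpha,R_\alpha)$ of width $d$ has a supremum among the slices of $i$.
It has width at most $d$ and second side $\bigcap_\alpha R_\alpha$.
The symmetric statement holds for infima.
\end{lem}
\begin{proof}
Put $R=\bigcap_\alpha R_\alpha$ and $Z=P_p\cap R$.
Passing to a final segment of the chain, assume that $P_p\cap R_\alpha=Z$ for all $\alpha$.
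Then $S(p,c_\alpha)$ has separator $X\cup P_p\cup\partial c_\alpha$, of size $k-|Z|$.
The supremum of these separations is at most $S(p,q)$, so it has the form $S(p,c)$ for a pair $c=(L,R)$ with $\bigcup_\alpha L_\alpha\subseteq L\subseteq P_i$.
Its separator $X\cup P_p\cup\partial c$ has size at most $k-|Z|$, and $P_p\cap\partial c=Z$.
So $|\partial c|\le d$.

As $R_\alpha\cap V(q,p)=Z\cup P_q\subseteq R$, we have $S(u,c)=S(u,c_\alpha)\vee S(p,c)\in U$ for every cutpoint $u$.
So $c$ is a slice.
Any slice $c'$ above the chain satisfies $S(p,c')\ge S(p,c)$ and has its second side inside $R$, so $c'\ge c$.
For infima, reverse the cyclic order.
\end{proof}

A chain of slices of width $d$ is \emph{closed} if it contains the supremum and the infimum of each non-empty subchain.
A \emph{jump} of a chain is a pair $c<e$ of its elements with no element strictly between them.

\begin{lem}\label{lem:subdivide}
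For every index $i$ let $\cC_i$ be a closed chain of slices of $i$ of width $d$ that contains the least and the greatest slice.
Suppose that $\partial c\cup\partial e$ meets every cover of $\Phi$ whenever $c\in\cC_i$, $e\in\cC_j$ and $i\ne j$.
Then $\Phi$ has an extension $\Psi$ with the following properties for every $i$.
\begin{itemize}
\item[(a)] The cutpoints $m\in[p_i,q_i]$ of $\Psi$ induce exactly the slices in $\cC_i$, and $P_m=\partial c_m$.
\item[(b)] The neighbours of an index of $\Psi$ in $[p_i,q_i]$ induce equal slices or a jump of $\cC_i$, and every jump arises in this way.
\item[(c)] For every $c\in\cC_i$ some index $j$ of $\Psi$ has $P_j=\partial c$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $x\in P_i$ lies in the separator of no element of $\cC_i$.
By Lemma~\ref{lem:limit} there are then a greatest $c\in\cC_i$ with $c(x)=-1$ and a least $e\in\cC_i$ with $e(x)=1$, and they form a jump.
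It follows that there is a jump between any two distinct elements of $\cC_i$ with the same separator.
Indeed, all elements between them have this separator too, so we may take for $x$ any vertex at which the two differ.

\emph{The construction.}
For each set $Y$ that is the separator of a slice in one of the chains, \emph{mark} exactly one such slice in exactly one chain.
If $P_i=Y$ for some $i$, which is unique by (F4), then mark the only slice of $i$.
Turn $\cC_i$ into a linear order $Z_i$ as follows.
An unmarked slice $c$ becomes a cutpoint.
A marked slice $c$ becomes a cutpoint, an index and a cutpoint, in this order.
All these receive the set $\partial c$.
Into every jump $(L,R)<(L',R')$ insert an index with the set $R\cap L'$.
This set contains both separators, and it has more than $d$ elements, as otherwise the two slices would be equal.
Now replace $p_i,i,q_i$ in $C(I)$ by $Z_i$, identifying the ends of $Z_i$ with $p_i$ and $q_i$.

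\emph{The result is a cycle completion.}
We claim that there is an index between any two cutpoints of $Z_i$.
This is clear unless they come from slices $c<e$ with no jump between them.
In that case there are infinitely many elements strictly between $c$ and $e$, and by the first paragraph none of them shares its separator with another element of $\cC_i$.
So one of these separators is not contained in $P_{p_i}\cup P_{q_i}$.
It is then contained in no $P_j$ with $j\in I\sm\{i\}$, so its slice is marked.
This proves the claim.
Since $Z_i$ is complete, its cutpoints correspond bijectively to the initial segments of its non-empty set of indices.
Every way of cutting the new index set open either falls inside one $Z_i$ or comes from a cutpoint of $C(I)$.
So we have constructed the cycle completion of the new index set.

\emph{The result is a pseudoflower.}
Conditions (F1), (F3) and (F4) hold by construction.
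For $x\in P_i$, the part of the new trace of $x$ in $Z_i$ is convex, because $c(x)$ is monotone in $c$.
It is non-empty by the first paragraph, and it contains $p_i$ or $q_i$ exactly if the old trace does.
Hence the new traces are intervals, $X$ and the old sets $V(v,w)$ are unchanged, and a cutpoint coming from a slice $c$ induces $c$.
By Lemma~\ref{lem:trace} it remains to show that $S(v,w)\in U$ for all distinct cutpoints $v,w$.

If $v$ or $w$ is old, this follows from the definition of a slice.
If both are new and $v$ precedes $w$ in the same $Z_i$, then $S(v,w)=S(p_i,w)\wedge S(v,q_i)$ by \eqref{eq:meet}, because $P_{p_i}\cap P_{q_i}\subseteq P_v$.
So let $v\in Z_i$ and $w\in Z_j$ be new, with $i\ne j$.
Let $W$ be the intersection of the sets $P_u$ over the old cutpoints $u\in[w,v]$, and define $W'$ likewise for $[v,w]$.
These sets are finite, so finitely many $u$ suffice in each intersection.
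Applying \eqref{eq:meet} with $u=u'$ and taking a finite meet, we obtain
\[
(V(v,w)\cup W,V(w,v))\in U\quad\text{and}\quad(V(w,v)\cup W',V(v,w))\in U.
\]
We are done unless there are $x\in W\sm V(v,w)$ and $y\in W'\sm V(w,v)$.
But then $\{x,y\}$ is a cover of $\Phi$ that avoids $P_v\cup P_w$, contrary to our assumption.

Mapping the inner points of each $Z_i$ to $i$ shows that the new pseudoflower extends $\Phi$, and (a)--(c) hold by construction.
\end{proof}

\begin{cor}\label{cor:one}
Let $c$ be a slice of $i$ of width $d$.
Then some extension of $\Phi$ has a cutpoint $m$ with $P_m=\partial c$.
If $c$ is neither least nor greatest and $P_u\cap P_i=\emptyset$ for some cutpoint $u$, then $\Phi$ is not $\le$-maximal.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:subdivide} to the chains that consist of the least and greatest slices, with $c$ added to $\cC_i$.
This is possible because the separators of least and greatest slices meet all covers.
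Under the additional assumptions, $S(u,c)$ agrees with $c$ on $P_i$, so it takes both values $1$ and $-1$ there.
Thus it is displayed by the extension but not by $\Phi$.
\end{proof}

\section{\texorpdfstring{Maximal $k$-pseudoflowers}{Maximal pseudoflowers}}

\subsection{\texorpdfstring{Existence of $\le$-maximal extensions}{Existence of maximal extensions}}

Call a $k$-pseudoflower \emph{stable} if each of its covers is a cover of each of its extensions.

\begin{lem}\label{lem:stable}
Every $k$-pseudoflower has a stable extension.
\end{lem}
\begin{proof}
A pseudoflower has at most $d$ covers of size one.
It has at most $d^2$ minimal covers of size two: one vertex lies in a fixed set $P_v$, and the other lies in every set $P_w$ that misses the first.
Choose an extension that minimises the first number and, subject to this, the second.
It is stable, because extending a pseudoflower creates no new covers.
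\end{proof}

A maximal chain of slices of width $d$ need not be closed, since it may converge to a narrower slice.
The next lemma avoids this by padding narrow slices with additional vertices.

\begin{lem}\label{lem:pad}
Suppose that $(Z,V)\in U$ for all finite $Z\subseteq V$.
Let $c\le e$ be slices of width $d$ of the same index.
Then some maximal chain in the set of slices of width $d$ between $c$ and $e$ is closed.
\end{lem}
\begin{proof}
We use induction on $d-|\partial c\cap\partial e|$.
Every slice between $c$ and $e$ has $\partial c\cap\partial e$ in its separator.
If none of these slices has width less than $d$, then every maximal chain is closed by Lemma~\ref{lem:limit}.
This includes the start of the induction.

Otherwise let $g=(L,R)$ be a slice of width less than $d$ with $c\le g\le e$.
Choose $Z\subseteq\partial c\sm\partial g$ and $Z'\subseteq\partial e\sm\partial g$, both of size $d-|\partial g|$.
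Put $c'=(L,R\cup Z)$ and $e'=(L\cup Z',R)$.
These are slices, because $S(u,c')=S(u,g)\wedge(V,Z)$ and $S(u,e')=S(u,g)\vee(Z',V)$.
They have width $d$, and $c\le c'\le e'\le e$.

Both $\partial c\cap\partial c'$ and $\partial e'\cap\partial e$ properly contain $\partial c\cap\partial e$.
So there are closed maximal chains from $c$ to $c'$ and from $e'$ to $e$.
Only finitely many slices lie between $c'$ and $e'$, so every maximal chain from $c'$ to $e'$ is closed.
The union of three such chains is as required.
\end{proof}

\begin{thm}\label{thm:max}
Every $k$-pseudoflower of a graph-like space has a $\le$-maximal extension.
The same holds in every limit-closed universe that contains $(Z,V)$ for all finite $Z\subseteq V$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:stable} it suffices to consider a stable pseudoflower $\Phi$, and \eqref{eq:S} holds by assumption.
By stability and Corollary~\ref{cor:one}, the separator of every slice of width $d$ meets every cover.
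For each index $i$, Lemma~\ref{lem:pad} gives a closed maximal chain $\cC_i$ of slices of width $d$.
Let $\Psi$ be the extension from Lemma~\ref{lem:subdivide}, and let $\Psi\le\Psi'$.
If every cutpoint of $\Psi'$ is a cutpoint of $\Psi$, then the map witnessing $\Psi\le\Psi'$ is an isomorphism, and $\Psi'\le\Psi$.

So suppose that a cutpoint $m$ of $\Psi'$ is mapped to an index $j$ of $\Psi$.
Let $i$ be the index of $\Phi$ with $j\in[p_i,q_i]$, and consider the slice $c_m$ of $i$.
For a vertex $x\in\partial c_m\sm P_m$, the trace in $\Psi'$ would contain $[q_i,p_i]$, so $\{x\}$ would be a cover of $\Phi$ but not of $\Psi'$.
Hence $\partial c_m=P_m$, and $c_m$ has width $d$.
It is comparable with all elements of $\cC_i$ by (a), so it belongs to $\cC_i$.
By (b) it is also induced by a neighbour of $j$, say by $p_j$.

Pick an index $h$ of $\Psi'$ in $[p_j,m]$.
Its set lies in both sides of $c_m$, so $P_h=P_m$.
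By (c) some index $j'$ of $\Psi$ has the set $P_m$, and then so does every index of $\Psi'$ that is mapped to $j'$.
One of these differs from $h$: this is clear if $j'\ne j$, and if $j'=j$ we can take one in $[m,q_j]$.
This contradicts (F4).
\end{proof}

\subsection{Frames}

We now bring in the profiles.
Subscripts $n$ are read modulo $3$.

\begin{defn}
A \emph{frame} of a $k$-pseudoflower $\Phi$ is a triple of distinct cutpoints $u_1,u_2,u_3$, in this cyclic order, such that the separations $a_n=S(u_n,u_{n+1})$ have non-empty classes $A_n$.
\end{defn}

The hypothesis used in \cite{EH} is that $\Phi$ pairwise distinguishes three elements of $\cP$ that it locates.
Here $\Phi$ \emph{locates} $Q$ if, for some cutpoint $v$, either $Q$ contains all $S(v,w)$ or $Q$ contains all $S(w,v)$.
This hypothesis implies that there is a frame.
Indeed, place $Q$ immediately before $v$ in the first case and immediately after $v$ in the second.
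Then $Q\in\varphi(S(w,w'))$ exactly if its place lies between $w$ and $w'$.
So each of the three arcs between consecutive places contains a cutpoint, and three such cutpoints form a frame.

For the rest of this section let $\Phi$ have a frame.
The sets $A_n$ are disjoint, so the $a_n$ have order $k$.
Thus the sets $P_{u_n}$ are disjoint, \eqref{eq:S} holds, and $\Phi$ has no cover.
Moreover $P_{u_{n-1}}$ avoids $\partial a_n$ and hence avoids $V(u_n,u_{n+1})$.
Put
\begin{align*}
\Lambda_n&=\{e\in U:|e|\le k,\ a_{n-1}\le e\le a_{n+1}^*\},\\
\cG_n&=\{G\in\cB:A_{n-1}\subseteq G\subseteq\ol{A_{n+1}}\}.
\end{align*}
By Lemma~\ref{lem:corner}, $\Lambda_n$ is a lattice of relevant separations and $\varphi(\Lambda_n)=\cG_n$.
For a cutpoint $m\in[u_n,u_{n+1}]$ let $G_n(m)=\varphi(S(u_{n-1},m))$.
These classes form a chain $\cG_n(\Phi)\subseteq\cG_n$, which contains the two \emph{extreme} classes $A_{n-1}$ and $\ol{A_{n+1}}$.
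We call $\Phi$, with its frame, \emph{complete} if $\cG_n(\Phi)=\cG_n$ for all $n$.

\begin{lem}\label{lem:iso}
Let $i\in[u_n,u_{n+1}]$ be an index and let $o=u_{n-1}$.
Then all slices of $i$ have width at least $d$, and $c\mapsto S(o,c)$ is an order isomorphism from the slices of width $d$ onto the elements of $\Lambda_n$ between $S(o,p_i)$ and $S(o,q_i)$.
\end{lem}
\begin{proof}
The separations $S(o,p_i)$ and $S(o,q_i)$ agree outside $P_i$.
As $P_o\cap P_i=\emptyset$, they restrict on $P_i$ to the least and the greatest slice.
So the functions between them are the $S(o,c)$, where $c$ is a function between these two slices, and $S(o,c)$ has order $k-d+|\partial c|$.
If $c$ is a slice of width at most $d$, then $S(o,c)$ is relevant, so the width is $d$.

It remains to show that $c$ is a slice whenever $S(o,c)\in U$.
For a cutpoint $u\ne o$ in $[o,p_i]$ we have $S(u,c)=S(o,c)\wedge S(u,u_{n+1})$.
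Indeed, the second sides agree, and the first sides could differ only in a vertex whose trace contains both $u_{n+1}$ and $o$.
Symmetrically $S(u,c)=S(o,c)\vee S(u,u_n)$ for $u\ne o$ in $[q_i,o]$.
\end{proof}

\begin{rem}
By Lemmas~\ref{lem:limit} and~\ref{lem:iso}, all maximal chains of slices of width $d$ are closed when there is a frame.
So the proof of Theorem~\ref{thm:max} also shows that, in any limit-closed universe, a pseudoflower with a frame has a $\le$-maximal extension.
This recovers \cite[Theorem 5.27]{EH} for our sets $\cP$.
\end{rem}

\begin{lem}\label{lem:frame}
\begin{itemize}
\item[(a)] If $G\in\cB$ contains two of the sets $A_n$ and avoids the third, then it is the complement of the third.
\item[(b)] If $A_1\cup A_2\cup A_3\ne\cP$, then each $\cG_n$ consists of its two extreme classes.
\item[(c)] If $\Phi\preccurlyeq\Psi$, then $\Psi$, possibly with its cyclic order reversed, has a frame with the same sets $A_1,A_2,A_3$.
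\end{itemize}
\end{lem}
\begin{proof}
(a) Say $G$ avoids $A_3$.
By Lemma~\ref{lem:corner} it is the class of some $g$ with $a_1\vee a_2\le g\le a_3^*$.
The two bounds have the same first side and both vanish on $\partial a_3$.
Since $|g|=k$, it follows that $g=a_3^*$.

(b) Let $Q$ lie in none of the three sets, and let $G\in\cG_n$.
If $G$ meets $A_n$, then $G\cup A_n\in\cB$.
So $G\cup A_n=\ol{A_{n+1}}$ by (a), and $Q\in G$.
Likewise, if $\ol G$ meets $A_n$, then $\ol G\cup A_n=\ol{A_{n-1}}$ and $Q\in\ol G$.
Thus exactly one of $G$ and $\ol G$ meets $A_n$, and $G$ is extreme.

(c) For an interval $J$ of indices of $\Psi$ bounded by the cutpoints $v$ and $w$, write $s_J=S(v,w)$.
Choose intervals $J_n$ with $\varphi(s_{J_n})=A_n$.
For $l\ne n$, neither of $J_n$ and $J_l$ contains the other or the complement of the other, by monotonicity of $\varphi$.
If they meet, then $J=J_n\sm J_l$ is a non-empty interval.
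By \eqref{eq:meet}, the separation $t=s_{J_n}\wedge s_{J_l}^*$ satisfies $s_J\le t$ and $s_J^+=t^+$.
As $t$ has class $A_n$, we may replace $J_n$ by $J$.
So we may assume that the three intervals are disjoint and, after reversing if necessary, that they occur in the order $J_1,J_2,J_3$.
Their starting cutpoints form a frame with sets $A_n'\supseteq A_n$.
Applying (a) to $\ol{A_n'}$ gives $A_n'=A_n$.
\end{proof}

If a cutpoint $m$ precedes a cutpoint $m'$ in $[u_n,u_{n+1}]$, then two applications of \eqref{eq:meet} give
\begin{equation}\label{eq:petal}
S(m,m')=S(u_n,m')\wedge S(u_{n-1},m)^*=a_n\wedge S(u_{n-1},m')\wedge S(u_{n-1},m)^*.
\end{equation}
If $m\in[u_n,u_{n+1}]$ and $m'\in[u_{n+1},u_{n+2}]$ are distinct, then $S(m,m')=S(u_n,m')\wedge S(u_{n-1},m)^*$ still holds by \eqref{eq:meet}.
Consequently, up to complements, the classes of the relevant separations displayed by $\Phi$ are exactly the non-empty sets
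\begin{equation}\label{eq:classes}
\begin{aligned}
&A_n\cap(G'\sm G)&&\text{with }G,G'\in\cG_n(\Phi),\text{ and}\\
&G'\sm G&&\text{with }G\in\cG_n(\Phi),\ G'\in\cG_{n+1}(\Phi).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:compare}
Let $\Phi$ and $\Psi$ have frames with the same sets $A_n$.
Then $\Psi\preccurlyeq\Phi$ if and only if $\cG_n(\Psi)\subseteq\cG_n(\Phi)$ for all $n$.
In particular, complete pseudoflowers are $\preccurlyeq$-maximal.
\end{lem}
\begin{proof}
The inclusions imply $\Psi\preccurlyeq\Phi$ by \eqref{eq:classes}.
Conversely, let $\Psi\preccurlyeq\Phi$ and let $H\in\cG_n(\Psi)$ be not extreme.
By Lemma~\ref{lem:frame}(b), the sets $A_1,A_2,A_3$ partition $\cP$.
Of these, $H$ meets exactly $A_{n-1}$ and $A_n$, while $\ol H$ meets exactly $A_n$ and $A_{n+1}$.
So by \eqref{eq:classes} there is $G\in\cG_n(\Phi)$ such that either $H=G\sm G'$ with $G'\in\cG_{n-1}$, or $\ol H=G'\sm G$ with $G'\in\cG_{n+1}$.
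In both cases $H\cap A_n=G\cap A_n$, so $H=G$.
The last statement follows with Lemma~\ref{lem:frame}(c).
\end{proof}

\subsection{\texorpdfstring{$\preccurlyeq$-Maximality without closedness}{Maximality without closedness}}

Say that $G\in\cG_n$ \emph{divides} an index $i\in[u_n,u_{n+1}]$ if $G_n(p_i)\subsetneq G\subsetneq G_n(q_i)$.
The next lemma shows that a class missing from a pseudodaisy can always be detected at a single petal.
It takes over the role that closedness has in \cite{EH}.

\begin{lem}\label{lem:daisy}
Let $d>0$.
Then $\cG_n$ is a chain, and every element of $\cG_n\sm\cG_n(\Phi)$ divides an index.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:frame}(b) we may assume that $A_1,A_2,A_3$ partition $\cP$.
Put $o=u_{n-1}$.
The separator of any $e\in\Lambda_n$ consists of $X$, $P_o$ and a set $M(e)\subseteq V(u_n,u_{n+1})\sm X$ of size $d$.
We claim that for $c,e\in\Lambda_n$,
\begin{equation}\label{eq:key}
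\varphi(e)\not\subseteq\varphi(c)\quad\text{implies}\quad M(e)\subseteq c^-\text{ and }M(c)\subseteq e^+.
\end{equation}
A profile in $\varphi(e)\sm\varphi(c)$ lies in $A_n$.
So two applications of Lemma~\ref{lem:corner} show that $t=(e\wedge a_n)\wedge c^*$ has order $k$.
Let $x\in\partial t\sm X$.
Then $x\in V(u_n,u_{n+1})$ and $c(x)\le0\le e(x)$, and one of $c,e,a_n$ vanishes at $x$.
If $a_n$ does, then so does $c$ or $e$, because $c\ge0$ on $P_{u_n}$ and $e\le0$ on $P_{u_{n+1}}$.
Hence $\partial t\subseteq X\cup M(c)\cup M(e)$.
Since $|t|=k$, equality holds and $M(c)\cap M(e)=\emptyset$.
This proves \eqref{eq:key}.

If $\varphi(c)$ and $\varphi(e)$ were incomparable, then the non-empty set $M(e)$ would lie in both $c^-$ and $c^+$.
So $\cG_n$ is a chain.

Now let $e\in\Lambda_n$.
Pick $x\in M(e)$ and $z\in[u_n,u_{n+1}]$ with $x\in P_z$.
Let $p$ and $q$ be the predecessor and successor of $z$ if $z$ is an index, and let $p=q=z$ otherwise.
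Then $x\notin S(o,p)^+$ and $x\notin S(o,q)^-$.
By \eqref{eq:key}, $G_n(p)\subseteq\varphi(e)\subseteq G_n(q)$.
So $\varphi(e)$ lies in $\cG_n(\Phi)$ or divides $z$.
\end{proof}

\begin{thm}\label{thm:prec}
Let $\Phi$ be a $\le$-maximal $k$-pseudoflower with a frame.
If $\Phi$ is a pseudodaisy, then it is complete and $\preccurlyeq$-maximal.
If $\Phi$ is a pseudoanemone and every element of $\cP$ lives in a petal, then it is $\preccurlyeq$-maximal.
\end{thm}
\begin{proof}
Suppose that some $G\in\cG_n$ divides an index $i$.
Then $G$ is the class of a separation strictly between $S(u_{n-1},p_i)$ and $S(u_{n-1},q_i)$.
By Lemma~\ref{lem:iso} and Corollary~\ref{cor:one} this contradicts maximality.
So no class divides an index, and for pseudodaisies the theorem follows from Lemmas~\ref{lem:daisy} and~\ref{lem:compare}.

Now assume that every profile lives in a petal, and let $\Phi\preccurlyeq\Psi$.
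By Lemmas~\ref{lem:frame}(c) and~\ref{lem:compare} we may assume that $\cG_n(\Phi)\subseteq\cG_n(\Psi)$ for all $n$, and we must prove equality.
Let $G\in\cG_n(\Psi)$; it is comparable with all elements of $\cG_n(\Phi)$.
The indices $i\in[u_n,u_{n+1}]$ of $\Phi$ with $G_n(q_i)\subseteq G$ form an initial segment, which ends at some cutpoint $v$.
Every element of $G_n(v)\sm A_{n-1}$ lives in the petal of one of these indices, so $G_n(v)\subseteq G$.
An element of $G\sm G_n(v)$ would live in the petal of an index $i$ after $v$ in $[u_n,u_{n+1}]$, and $G$ would divide $i$.
So $G=G_n(v)$.
\end{proof}

A closed profile $Q$ lives in a petal of every pseudoanemone.
To see this, use Zorn's Lemma to find a maximal union $K$ of sets $P_i$ with $(K\cup X,V\sm K)\in Q$.
By regularity some $P_i$ is not contained in $K$, and then $b_i\notin Q$.
Thus the hypotheses of \cite[Theorem 5.30]{EH} imply those of Theorem~\ref{thm:prec}.

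Say that $\Phi$ \emph{splits} a set $H\subseteq\cP$ if some displayed separation distinguishes two elements of $H$.
The last lemma of this section is the counterpart of the conformity theorem for maximal flowers in \cite{CW}.

\begin{lem}\label{lem:conform}
Let $\Phi$ be a complete pseudodaisy with $A_1\cup A_2\cup A_3=\cP$, and let $E\in\cB$.
If $\Phi$ splits both $E$ and $\ol E$, then it displays a separation of class $E$.
This applies in particular if $E$ crosses the class of a displayed separation.
\end{lem}
\begin{proof}
Call $H\subseteq A_n$ \emph{initial} if $A_{n-1}\cup H\in\cG_n$.
By \eqref{eq:classes}, $\Phi$ displays $E$ if $E$ is the difference of two initial subsets of some $A_n$.
It also does so if $E=(A_n\sm H)\cup H'$ for initial sets $H\subseteq A_n$ and $H'\subseteq A_{n+1}$.

If $E$ meets $A_{n-1}$ and $\ol E$ meets $A_{n+1}$, then $(E\cup A_{n-1})\sm A_{n+1}\in\cB$ by Lemma~\ref{lem:corner}, so $E\cap A_n$ is initial.
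The same holds with $E$ and $\ol E$ exchanged.
If both $E$ and $\ol E$ met all three sets $A_n$, then $E\cap A_1$ and $\ol E\cap A_1$ would be incomparable initial sets, contrary to Lemma~\ref{lem:daisy}.
So by symmetry we may assume that $E$ avoids $A_3$.
If $E$ meets both $A_1$ and $A_2$, then $\ol E\cap A_1$ and $E\cap A_2$ are initial, and we are done.

Otherwise $E\subseteq A_n$ for some $n$.
As $\Phi$ splits $E$, \eqref{eq:classes} gives an initial set $H\subseteq A_n$ that meets $E$ without containing it.
Apply Lemma~\ref{lem:corner} to $A_{n-1}\cup H$ together with each of $E$ and $\ol E$.
It shows that $H\cup E$ and $H\sm E$ are initial, and $E$ is their difference.
\end{proof}

\section{Trees with flowers}

We first choose separators for all classes, then turn them into separations, and finally build the flowers around these.
We may assume that $\cP$ is non-empty, and we fix $Q_0\in\cP$.

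\subsection{Components}

Let $Y$ be the separator of a separation of finite order, and put $\cA(Y)=\{s^+:\partial s=Y\}$.
This set is closed under finite unions and under complements in $V\sm Y$.
By limit-closedness it is closed under unions of chains, and hence under all unions.
So it consists of all unions of classes of a partition of $V\sm Y$.
We call these partition classes the \emph{components} at $Y$.
For $K\in\cA(Y)$ write $[K]=(K\cup Y,V\sm K)$.
A component $K$ is \emph{full} if there is no $Z\subsetneq Y$ with $(K\cup Z,V\sm K)\in U$.
Let $J(Y)$ be the union of the components that are not full.

\begin{lem}\label{lem:comp}
Let $Y$ be the separator of a relevant separation $s$.
\begin{itemize}
\item[(a)] If $K$ is a full component at $Y$ and $t\in U$ satisfies $\partial t\cap K=\emptyset$, then $[K]\le t$ or $[K]\le t^*$.
\item[(b)] $\varphi[J(Y)]=\emptyset$.
\end{itemize}
\end{lem}
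\begin{proof}
(a) Orient $t$ so that $t^+$ meets $K$, and put $r=t\wedge[K]$.
Then $\partial r\subseteq Y$, and $r\vee(Y,V)$ shows that $r^+\in\cA(Y)$.
So $r^+=K$, and $r=[K]$ because $K$ is full.

(b) For $Z\subsetneq Y$ let $J_Z$ be the union of the components $K\subseteq s^+$ with $(K\cup Z,V\sm K)\in U$.
If $J_Z$ is non-empty, then it lies in $\cA(Z)$.
The separation $(J_Z\cup Z,V\sm J_Z)$ has order less than $k$ and lies below $s$, so its class is empty.
Hence so is the class of the equivalent separation $[J_Z]$.
The same applies with $s^*$ in place of $s$, and $J(Y)$ is the union of these finitely many sets.
\end{proof}

A relevant separation is \emph{normal} if its orientation $s$ with $Q_0\notin\varphi(s)$ satisfies $s^+\cap J(\partial s)=\emptyset$.
By Lemma~\ref{lem:comp}(b), every relevant separation is equivalent to a normal one with the same separator.

\begin{lem}\label{lem:normal}
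Let $r$ and $s$ be normal, with $\partial r\ne\partial s$ and $\varphi(r)\subseteq\varphi(s)$.
If $\partial s\cap r^+$ and $\partial r\cap s^-$ are empty, then $r\le s$.
\end{lem}
\begin{proof}
Replacing $(r,s)$ by $(s^*,r^*)$ if necessary, assume that $Q_0\notin\varphi(r)$.
Then every component $K\subseteq r^+$ at $\partial r$ is full and avoids $\partial s$.
We have $s\ge0$ on $\partial r$, so $[K]\le s^*$ would give $\partial r\subseteq\partial s$.
This is impossible for distinct sets of size $k$.
By Lemma~\ref{lem:comp}(a), $[K]\le s$ for all these $K$, and so $r\le s$.
\end{proof}

\subsection{The anemones}

A \emph{hub} is a set $Y$ of size $k$ for which $\cA(Y)$ is defined and contains three disjoint sets $K$ with $\varphi[K]\ne\emptyset$.
If two relevant separations have the same separator and their classes are neither equal nor complementary, then this separator is a hub.

For every hub $Y$ define a $k$-pseudoanemone $\Phi_Y$ with $X=Y$ as follows.
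Its sets $P_i$ are the full components at $Y$, except that $J(Y)$ is added to the component $K$ with $Q_0\in\varphi[K]$.
If there is no such component, then $J(Y)$, if non-empty, is a further set $P_i$.
The cyclic order is arbitrary.
The relevant petal separations of $\Phi_Y$ are normal, and the sides of every normal separation with separator $Y$ are unions of petals.

\begin{lem}\label{lem:hub}
Let $Y$ be a hub and let $s$ be relevant with $\partial s\ne Y$.
Then, after replacing $s$ by $s^*$ if necessary, there is a component $K$ at $Y$ with $\partial s\subseteq K\cup Y$ and $\varphi(s)\subseteq\varphi[K]$.
If $s$ is normal, then it lies in the petal of $\Phi_Y$ that contains $K$.
\end{lem}
\begin{proof}
Let $K=K_1$ be a component that meets $\partial s$.
As $Y$ is a hub, the rest of $V\sm Y$ can be partitioned into $K_2,K_3\in\cA(Y)$ with $\varphi[K_2]$ and $\varphi[K_3]$ non-empty.

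Let $\{h,i,j\}=\{1,2,3\}$, and suppose that $s$ distinguishes an element of $\varphi[K_h]$ from an element of $\varphi[K_i]$.
By Lemma~\ref{lem:corner}, for a suitable orientation of $s$ both $s\wedge[K_h]$ and $s\wedge[K_h\cup K_j]$ have order $k$.
The second separator is the disjoint union of the first and $\partial s\cap K_j$.
So in this situation $\partial s$ avoids $K_j$.

Since $\partial s$ meets $K_1$, all of $\varphi[K_2]\cup\varphi[K_3]$ therefore lies on one side of $s$.
Orient $s$ so that $\varphi(s)\subseteq\varphi[K]$.
The previous paragraph now shows that $\partial s$ avoids $K_2$ and $K_3$.
The relevant separation $s^*\wedge[K_2]$ has its separator inside $Y$, so this separator is $Y$, and $Y\cap s^+=\emptyset$.
The last statement follows from Lemma~\ref{lem:normal}, applied to $s$ and the petal separation.
\end{proof}

Consider the graph on $\cB$ in which crossing classes are adjacent.
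By Lemma~\ref{lem:hub}, if the classes of $r$ and $s$ cross and $\partial r$ is a hub, then $\partial s=\partial r$.
So there are two possibilities for a component $\cK$ of this graph that has an edge.
Either all separations with class in $\cK$ have the same hub as their separator, or none of their separators is a hub.
In the second case we call $\cK$ \emph{cyclic}.

\subsection{Choosing representatives}

Fix a well-ordering of $V$.
For distinct finite sets write $Y\lhd Y'$ if the largest element of their symmetric difference lies in $Y'$.
This well-orders the finite subsets of $V$.
For $E\in\cB$ let $Y_E=Y_{\ol E}$ be the least separator of a separation of class $E$.
If $Y_E$ is not a hub, choose a normal separation $\sigma(E)$ with class $E$ and separator $Y_E$, in such a way that $\sigma(\ol E)=\sigma(E)^*$.

\begin{lem}\label{lem:sigma}
If $\sigma(E)$ and $\sigma(F)$ are defined and $E\subsetneq F$, then $\sigma(E)\le\sigma(F)$.
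\end{lem}
\begin{proof}
Put $r=\sigma(E)$ and $s=\sigma(F)$.
Their separators differ, as they are not hubs.
Let $W=\partial r\cap s^-$ and $W'=\partial s\cap r^+$.
By Lemma~\ref{lem:corner}, $r\wedge s$ has class $E$ and $r\vee s$ has class $F$.
Their separators are
\[
\partial(r\wedge s)=(Y_E\sm W)\cup W',\qquad\partial(r\vee s)=(Y_F\sm W')\cup W.
\]
Suppose that $W\cup W'$ is non-empty.
If its largest element lies in $W$, then $\partial(r\wedge s)\lhd Y_E$, and otherwise $\partial(r\vee s)\lhd Y_F$.
Both are impossible.
So $W$ and $W'$ are empty, and Lemma~\ref{lem:normal} applies.
\end{proof}

Let $\Sigma$ consist of all $\sigma(E)$ and of both orientations of all relevant petal separations of the pseudoanemones $\Phi_Y$.
For a cyclic component $\cK$ put $\Sigma_\cK=\{t\in\Sigma:\varphi(t)\notin\cK\}$.
By Lemmas~\ref{lem:hub} and~\ref{lem:sigma}, every element of $\Sigma_\cK$ is nested with every $\sigma(G)$ with $G\in\cK$.

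\subsection{The daisies}

\begin{lem}\label{lem:build}
For every cyclic component $\cK$ there is a complete $k$-pseudodaisy $\Phi_\cK$ with $A_1\cup A_2\cup A_3=\cP$ such that
\begin{itemize}
\item[(a)] every element of $\cK$ is the class of a displayed separation, and
\item[(b)] every element of $\Sigma_\cK$ has an orientation that lies in a petal.
\end{itemize}
\end{lem}
\begin{proof}
Let $E,F\in\cK$ cross, and put $r=\sigma(E)$ and $s=\sigma(F)$.
The separations $a_1=r\wedge s$, $a_2=r\wedge s^*$ and $a_3=r^*$ are relevant, and their classes partition $\cP$.
Take their first sides as three petals, with
\[
X=\partial r\cap\partial s,\qquad P_{u_1}=\partial r\cap s^+,\qquad P_{u_2}=\partial s\cap r^+,\qquad P_{u_3}=\partial r\cap s^-.
\]
Then $\partial a_n$ is the disjoint union of $X$, $P_{u_n}$ and $P_{u_{n+1}}$, so the sets $P_{u_n}$ all have size $d=(k-|X|)/2$.
As $\partial r$ is not a hub, it differs from $\partial s$, so $d>0$.
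Thus we have a pseudodaisy $\Theta$ with frame $u_1,u_2,u_3$.

Let $T_n=\{t\in\Sigma_\cK:t\le a_n\}$.
An element of $\Sigma_\cK$ is nested with $r$ and with $s$, which are not nested with each other.
So one of its orientations lies below both an orientation of $r$ and an orientation of $s$, and hence belongs to some $T_n$.
Let $\Lambda_n'$ be the set of those $e\in\Lambda_n$ such that
\begin{equation}\label{eq:T}
t\le e\quad\text{or}\quad e\le t^*\qquad\text{for each }t\in T_n.
\end{equation}
Condition \eqref{eq:T} holds for $a_{n-1}$ and $a_{n+1}^*$, and it is preserved by suprema and infima taken in $U$.

We claim that $\varphi(\Lambda_n')=\cG_n$.
The extreme classes are attained, so let $G\in\cG_n$ be not extreme.
Then $G$ crosses $E$ if $n=3$, and $G$ crosses $F$ otherwise.
So $G\in\cK$, and $\sigma(G)$ is nested with each $t\in T_n$.
The class of $t^*$ contains $A_{n-1}\cup A_{n+1}$, so $t^*$ lies below neither orientation of $\sigma(G)$.
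Hence $\sigma(G)$ satisfies \eqref{eq:T}, and $(\sigma(G)\vee a_{n-1})\wedge a_{n+1}^*$ is an element of $\Lambda_n'$ of class $G$.

Let $\cC_n$ be a maximal chain in $\Lambda_n'$.
It contains the suprema and infima in $U$ of its non-empty subchains.
By Lemmas~\ref{lem:limit} and~\ref{lem:iso} it therefore corresponds to a closed chain of slices of the $n$th index of $\Theta$.
Let $\Phi_\cK$ be the extension of $\Theta$ that Lemma~\ref{lem:subdivide} gives for these three chains.

Suppose that $G\in\cG_n$ divides an index of $\Phi_\cK$.
Then $\cC_n$ has a jump $c<c'$ with $\varphi(c)\subsetneq G\subsetneq\varphi(c')$.
For $e\in\Lambda_n'$ of class $G$, the separation $(e\vee c)\wedge c'$ could be added to $\cC_n$, a contradiction.
So $\Phi_\cK$ is complete by Lemma~\ref{lem:daisy}.
It displays $r$, and $\cK$ is connected, so (a) follows from Lemma~\ref{lem:conform}.

For (b) let $t\in T_n$.
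There are a greatest $c\in\cC_n$ with $c\le t^*$ and a least $c'\in\cC_n$ with $t\le c'$.
As $t$ is relevant, $t\not\le t^*$, so $c<c'$.
By \eqref{eq:T} this is a jump.
By \eqref{eq:petal} the index at this jump has the petal separation $a_n\wedge c'\wedge c^*$, which is at least $t$.
\end{proof}

\subsection{Assembling the tree}

We can now prove the version of the theorem of Clark and Whittle described in the introduction.
In it, (ii) says that the relevant petal separations of each flower form a node of the nested set, and (iii) says that different flowers are separated by an element of that set.
As in the finite theory, an anemone represents all unions of its petals.

\begin{thm}\label{thm:tree}
Let $\cP$ be a set of regular $(k+1)$-profiles of a graph-like space, or of any limit-closed universe of vertex separations, that agree on the separations of order less than $k$.
Then there are a set $N$ of pairwise nested relevant separations and a set $\cF$ of $k$-pseudoflowers with the following properties.
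\begin{itemize}
\item[(i)] Every relevant separation is equivalent to an element of $N$, to a separation displayed by a pseudodaisy in $\cF$, or to a separation obtained by distributing the petals of a pseudoanemone in $\cF$ to two sides.
\item[(ii)] For every $\Phi\in\cF$, the relevant petal separations of $\Phi$ belong to $N$, and every element of $N$ has an orientation that lies in a petal of $\Phi$.
\item[(iii)] For all distinct $\Phi,\Psi\in\cF$ there is $t\in N$ such that $t$ lies in a petal of $\Phi$ and $t^*$ lies in a petal of $\Psi$.
\item[(iv)] The pseudodaisies in $\cF$ are $\preccurlyeq$-maximal.
\end{itemize}
\end{thm}
\begin{proof}
Let $\cF$ consist of the $\Phi_Y$ for all hubs $Y$ and the $\Phi_\cK$ for all cyclic components $\cK$.
Let $N$ consist of both orientations of the relevant petal separations of these pseudoflowers, together with those $\sigma(E)$ for which $E$ crosses no element of $\cB$.
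Then (iv) holds by Lemma~\ref{lem:compare}.

For (i) let $E\in\cB$.
If $Y_E$ is a hub, then a normal separation with class $E$ and separator $Y_E$ is obtained by distributing the petals of $\Phi_{Y_E}$.
Otherwise either $\sigma(E)\in N$, or $E$ lies in a cyclic component and Lemma~\ref{lem:build}(a) applies.

For (iii) first let $\Phi=\Phi_Y$ and $\Psi=\Phi_{Y'}$.
By Lemma~\ref{lem:hub} some relevant petal separation $t$ of $\Phi$ has $Y'\sm Y\subseteq t^+$.
By the same lemma an orientation of $t$ lies in a petal of $\Psi$.
It must be $t^*$, because $t^+$ meets $Y'$.

In the remaining cases we may assume that $\Psi=\Phi_\cK$.
We use repeatedly that a pseudoflower does not split the class of a separation lying in one of its petals.
Let $E,F\in\cK$ cross.
By Lemma~\ref{lem:hub} or Lemma~\ref{lem:build}(b), $\sigma(E)$ and $\sigma(F)$ have orientations that lie in petals of $\Phi$.
They are not nested, so it is the same petal for both.
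Let $b$ be its petal separation, which is relevant, and put $H=\varphi(b)$.
Then $H$ contains $E$ or $\ol E$, and $\Psi$ displays a separation of class $F$.
So $\Psi$ splits $H$.

If $\Phi$ is a pseudoanemone, then $b\in\Sigma_\cK$.
So $b^*$ lies in a petal of $\Psi$, and we take $t=b$.

If $\Phi$ is a pseudodaisy, then it splits $\ol H$, because $H$ is contained in one of the three sets of its frame.
It does not split $H$, so by Lemma~\ref{lem:conform} no class crosses $H$.
Suppose first that $Y_H$ is not a hub, and put $t=\sigma(H)\in N$.
By Lemma~\ref{lem:build}(b), $t$ has an orientation in a petal of $\Phi$ and an orientation in a petal of $\Psi$.
These can only be $t$ and $t^*$, respectively.
Now suppose that $Y=Y_H$ is a hub.
By the previous case, $\Phi_Y$ has a relevant petal separation $t$ such that $t^*$ lies in a petal of $\Psi$.
Its class is that of a single component at $Y$, so it is contained in $H$ or in $\ol H$.
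As $\Psi$ splits $H$ but not $\varphi(t^*)$, we have $\varphi(t)\subseteq H$.
So $\Phi$ splits $\varphi(t^*)$, and $t$ lies in a petal of $\Phi$ by Lemma~\ref{lem:build}(b).
This proves (iii).

In (ii), the separations $\sigma(E)\in N$ have orientations in petals of $\Phi$ by Lemmas~\ref{lem:hub} and~\ref{lem:build}(b), and for the petal separations of $\Phi$ there is nothing to prove.
For $\Psi\ne\Phi$ take $t$ as in (iii), and let $b$ be a petal separation of $\Psi$ with $t^*\le b$.
Then $b^*\le t$, and all other petal separations of $\Psi$ lie below $b^*$.
So all of them have an orientation in the petal of $\Phi$ in which $t$ lies.

Finally, the separations $\sigma(E)\in N$ are nested with each other by Lemma~\ref{lem:sigma}, and by (ii) every petal separation is nested with all of $N$.
\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{thm:max} cannot be proved by finding upper bounds for all chains of pseudoflowers.

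\begin{ex}\label{ex:ray}
In the double ray on $\mathbb Z$, let $\Phi_n$ be the $2$-pseudoflower with $X=\emptyset$ whose petals are $\{j:|j|\ge n\}$ and the sets $\{j,j+1\}$ with $-n\le j<n$.
Then $\Phi_1\le\Phi_2\le\dots$.
A common extension would have a cutpoint $v_j$ with set $\{j\}$ for every $j$.
Since traces are intervals, the $v_j$ would occur in the cyclic order of $\mathbb Z$.
The limit of $v_1,v_2,\dots$ would be a cutpoint that lies between $v_n$ and $v_{-n}$ for all $n\ge1$.
Its set would be some $\{j\}$, and the trace of $j$ would not be an interval.
\end{ex}

The assumption on the universe in Theorem~\ref{thm:max} cannot be omitted.

\begin{ex}\label{ex:twin}
Turn the double ray into a circle by adding a vertex $\infty$ to which both ends converge.
In the vertex set and in all separations of finite order of this graph-like space, replace each integer by two copies of itself.
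The resulting universe is still limit-closed.
Indeed, before doubling, let $s$ be the supremum of a chain of bounded order.
Every integer in $\partial s$ eventually lies in the separators of the chain, and cofinally many of these have at least $|s|$ elements.
So one of them is at least as large as $\partial s$ after doubling too.

Cut the circle at $-1$, $0$ and $1$ to obtain a $4$-pseudoflower, and let $\Psi$ be any extension of it.
By \eqref{eq:S}, the set of every cutpoint of $\Psi$ is a doubled integer.
So $\infty\in b_i^+$ for some index $i$, while the set of one of the three original cutpoints lies in $b_i^-$.
Hence the petal of $i$ is an arc through $\infty$.
Cutting it at an inner integer gives a slice of width $2$, so $\Psi$ is not $\le$-maximal by Corollary~\ref{cor:one}.
\end{ex}

Tangles that are not closed occur already in the simplest infinite daisies.

\begin{ex}
In the circle of Example~\ref{ex:twin}, without doubling, extend each edge to a $K_7$ by adding five new vertices, in such a way that these cliques still converge to $\infty$.
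The cliques are the petals of a $2$-pseudodaisy whose cutpoints $v_j$ have the sets $\{j\}$, for $j\in\mathbb Z\cup\{\infty\}$.
Orient each separation of order at most $2$ towards the side that contains almost all cliques on the positive half of the circle.
The resulting tangle contains $S(v_0,v_j)$ for all integers $j>0$, but not their supremum $S(v_0,v_\infty)$.
Theorems~\ref{thm:prec} and~\ref{thm:tree} allow $\cP$ to contain this tangle along with those of the cliques.
\end{ex}

Finally, the condition on pseudoanemones in Theorem~\ref{thm:prec} cannot be dropped, and Theorem~\ref{thm:tree}(iv) does not extend to them.

\begin{ex}\label{ex:star}
Consider the star with centre $c$ and set of leaves $\mathbb N$, and let $k=1$.
Each free ultrafilter on $\mathbb N$ defines a tangle, which consists of the separations $(A,B)$ of order at most $1$ with $B\cap\mathbb N$ in the ultrafilter.
Let $\cP$ be the set of these tangles.
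Two separations with separator $\{c\}$ are equivalent exactly if they differ at finitely many leaves.
We show that no $1$-pseudoflower $\Phi$ is $\preccurlyeq$-maximal.

If $X\ne\{c\}$, then $\Phi$ displays no relevant separation.
So let $X=\{c\}$; then $\Phi$ is a cyclically ordered partition of $\mathbb N$.
If some $P_i$ is infinite, then dividing it into two infinite sets displays a new class.
Otherwise choose distinct indices $i_1,i_2,\dots$ with non-empty sets that converge monotonically to a cutpoint $v$.
Delete $i_2,i_4,\dots$, and insert the union $K$ of their sets as one new part at $v$.
Every old interval contains either finitely many or almost all of the $i_l$.
So every old displayed separation is still displayed up to finitely many leaves, and none of them is equivalent to the petal separation of $K$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AO} J.~Aikin and J.~Oxley, The structure of crossing separations in matroids, \emph{Adv. in Appl. Math.} 41 (2008), 10--26.

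\bibitem{BCKP} R.~Bourneuf, J.~Carmesin, J.~Kurkofka and T.~Planken, An approximate cactus-decomposition for vertex-connectivity, arXiv:2611.01772, 2026.

\bibitem{BCC} N.~Bowler, J.~Carmesin and R.~Christian, Infinite graphic matroids, \emph{Combinatorica} 38 (2018), 305--339.

\bibitem{CW} B.~Clark and G.~Whittle, Tangles, trees, and flowers, \emph{J. Combin. Theory Ser. B} 103 (2013), 385--407.

\bibitem{CE} W.~H. Cunningham and J.~Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{Elm} A.-K. Elm, Pseudoflowers in infinite connectivity systems, arXiv:2302.01852, 2023.

\bibitem{EH} A.-K. Elm and H.~Heine, Flowers in graph-like spaces, arXiv:2312.13825, 2023.

\bibitem{EH2} A.-K. Elm and H.~Heine, Limit-closed profiles, arXiv:2309.06954, 2023.

\bibitem{EP} A.~Evangelidou and P.~Papasoglu, A cactus theorem for end cuts, arXiv:1110.5084, 2011.

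\bibitem{Kuk} N.~S. Kukushkin, On the existence of monotone selections, MPRA Paper 15845, 2009.

\bibitem{OSW} J.~Oxley, C.~Semple and G.~Whittle, The structure of the 3-separations of 3-connected matroids, \emph{J. Combin. Theory Ser. B} 92 (2004), 257--293.

\bibitem{PS} P.~Papasoglu and E.~Swenson, The cactus tree of a metric space, \emph{Algebr. Geom. Topol.} 11 (2011), 2547--2578.

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors. X. Obstructions to tree-decomposition, \emph{J. Combin. Theory Ser. B} 52 (1991), 153--190.

\bibitem{Wilkes} G.~R. Wilkes, On the structure of vertex cuts separating the ends of a graph, arXiv:1308.1623, 2013.

\end{thebibliography}
\end{document}
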